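\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Singular loci of odd orthogonal Schubert varieties]
{Singular loci of odd orthogonal Schubert varieties via hook removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the singular locus, and of the
rationally singular locus, of every Schubert variety in the flag manifold of
$SO_{2n+1}\CC$. The signed permutation of a component arises from that of the
Schubert variety by removing one or two signed hooks, and a test in rank two
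selects the components among these candidates. In particular, the components
can be listed in polynomial time. The proof rests on an analysis of the
torus-stable curves in the intersection of a Schubert variety with an opposite
cell.
\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to find the irreducible components of the singular locus of an
arbitrary Schubert variety $X_w$ in the flag manifold of $SO_{2n+1}\CC$. To do
so, we intersect $X_w$ with the cell opposite to a component and describe the
torus-stable curves in this intersection. It turns out that every component is
reached from $w$ in at most two explicit steps, however large its codimension.
The same holds for the locus where $X_w$ is not rationally smooth, so we also
obtain the maximal signed permutations $x$ whose Kazhdan--Lusztig polynomial
$P_{x,w}$ is nonconstant.

In a Grassmannian, the components of the singular locus are obtained by removing
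a hook from a partition~\cite{LW}, and Brion and Polo~\cite{BrP} treated all
minuscule and cominuscule varieties. For the flag manifold of $SL_n$, a
description was conjectured by Lakshmibai and Sandhya~\cite{LS} and established
by Billey and Warrington~\cite{BW}, Cortez~\cite{Co}, Kassel, Lascoux and
Reutenauer~\cite{KLR}, and Manivel~\cite{Ma}. It replaced exponential searches
by a polynomial algorithm.

For the odd orthogonal flag manifold, pattern avoidance decides whether $X_w$ is
smooth or rationally smooth~\cite{Bi,BP}. Individual points can be tested by the
results of Lakshmibai~\cite{La}, Carrell and Peterson~\cite{Ca},
Kumar~\cite{Ku}, and Carrell and Kuttler~\cite{CK}; see~\cite{BL,WY} for
surveys. These tests leave exponentially many points to examine, and to our
knowledge the literature contains neither a description of the components nor a
polynomial bound on their number. We borrow several ideas from this work. Our
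hook removal is the move attached to the pattern $4231$ in~\cite{BW,Ma}, with
degenerate cases allowed, and our shaded pictures are those of~\cite{BW}. The
test in rank two is a variant of Hultman's broken rhombi~\cite{Hu}. Comparing
tangent spaces along torus-stable curves is the method of~\cite{CK}.

Section 1 defines hooks, states the theorem, and outlines its proof. Section 2
develops the geometry of the intersection of $X_w$ with an opposite cell.
Section 3 studies the curves which move the last index, and Section 4 finishes
the proof.

\section{Signed permutations and hooks}

Write $\bar a$ for $-a$ and let $I=\{\bar n,\ldots,\bar 1,1,\ldots,n\}$. Let
$\mathfrak S$ be the group of permutations of $I$. The Weyl group $W$ of
$G=SO_{2n+1}\CC$ consists of those $w\in\mathfrak S$ with
$w(\bar a)=-w(a)$, written $w(1)\cdots w(n)$. Fix opposite Borel subgroups
$B,B^-$ meeting in a maximal torus $T$. The Schubert variety
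$X_w=\overline{BwB/B}$ has dimension $\ell(w)$. Put $\ep_{\bar a}=-\ep_a$ and
$\ep_0=0$. The root system $\Phi$ consists of the vectors $\ep_a+\ep_b$ with
$a,b\in I\cup\{0\}$ and $a\ne\pm b$, and $s_\alpha$ is the reflection in the
root $\alpha$.

The {\em points} of $v\in\mathfrak S$ are the points $(a,v(a))$ of the plane. A
{\em box} is an element $p=(p_1,p_2)$ of $(\mathbb Z+\frac12)^2$. We write $p<q$
when both coordinates of $p$ are smaller than those of $q$, that is, when $p$ is
southwest of $q$. Let $r_v(p)$ count the points of $v$ southwest of $p$. The
Bruhat order, both on $\mathfrak S$ and on $W$, is given by~\cite{BB}
$$
x\le w\quad\Longleftrightarrow\quad r_x\ge r_w .
$$

Let $v\in\mathfrak S$ and let $p$ be a box. Choose points $A$ and $A'$ of $v$,
northwest and southeast of $p$ respectively, so that the open rectangle $R$
which they span contains no point of $v$ northwest or southeast of $p$. List
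from left to right the minimal points $C_1,\ldots,C_i$ of $v$ in $R$ northeast
of $p$, and the maximal points $D_1,\ldots,D_j$ of $v$ in $R$ southwest of $p$.
Either list may be empty. Delete $A$, $A'$ and the listed points. Insert the
coordinatewise maxima of consecutive terms of $A,C_1,\ldots,C_i,A'$ and the
coordinatewise minima of consecutive terms of $A,D_1,\ldots,D_j,A'$. The
resulting permutation arises from $v$ by {\em removing a hook at $p$}.

Given $v,w\in W$, we say that $v$ arises from $w$ by {\em removing a signed
hook} if it arises by removing a hook at some box $p$, possibly followed by a
hook at $-p$. Let $\HH(w)\subset W$ be the set of elements which arise from $w$
by removing one or two signed hooks.

Suppose $x<xs_\alpha\le w$ and $x<xs_\beta\le w$ for independent roots
$\alpha,\beta$. They are {\em joined} in $\Psi\subset\Phi$ if some $z\le w$ can
be reached from both $xs_\alpha$ and $xs_\beta$ by increasing chains, possibly
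trivial, whose steps are right multiplications by reflections in roots of
$\Psi$. Call $x$ {\em broken} if some such pair is not joined in
$\Phi\cap(\mathbb Z\alpha+\mathbb Z\beta)$. Call it {\em rationally broken} if
some such pair is not joined in $\Phi\cap(\mathbb Q\alpha+\mathbb Q\beta)$.
Testing a pair involves at most eight elements of $W$.

\begin{thm}\label{main}
Let $w\in W$.
\begin{enumerate}
\item The irreducible components of the singular locus of $X_w$ are the $X_x$
with $x$ maximal among the broken elements of $\HH(w)$.
\item The irreducible components of the locus where $X_w$ is not rationally
smooth are the $X_x$ with $x$ maximal among the rationally broken elements of
$\HH(w)$.
\end{enumerate}
\end{thm}

Rational smoothness at $x$ means $P_{x,w}=1$~\cite{KL}. It depends only on $W$,
so (2) also holds for $Sp_{2n}\CC$. The theorem covers partial flag manifolds as
well, as their Schubert varieties pull back to Schubert varieties under a smooth
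map.

\begin{ex}
Let $w=\bar2\,\bar1$. Removing hooks at $(\frac32,\frac32)$ and at its negative
gives $\bar1\,2$, which is broken but not rationally broken. The singular locus
of $X_w$ is $X_{\bar12}$, and $X_w$ is rationally smooth.

Let $w=1\,\bar2\,\bar3$, so that $z\le w$ when $z$ has at most two negative
entries. Removing hooks at $(\frac12,\frac12)$ gives first $2\,1\,\bar3$ and
then $3\,2\,1$. The roots $\ep_1$ and $\ep_2+\ep_3$ show that $3\,2\,1$ is
rationally broken. Here both loci equal $X_{321}$.
\end{ex}

A hook is determined by $A$, $A'$ and $p_1$. Thus a permutation has $O(n^3)$
hooks, and $\HH(w)$ has $O(n^{12})$ elements.

\begin{cor}
Both sets of components in Theorem~\ref{main} have size polynomial in $n$, and
they can be listed in time polynomial in $n$.
\end{cor}

Both loci are unions of Schubert varieties. Lemma~\ref{easy} shows that broken
elements are singular points, and that rationally broken elements are not
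rationally smooth. Theorem~\ref{main} therefore follows from the next statement.

\begin{thm}\label{local}
Let $x<w$ and suppose $X_w$ is rationally smooth at every $y$ with $x<y\le w$.
\begin{enumerate}
\item If $X_w$ is not rationally smooth at $x$, then $x$ is rationally broken
and lies in $\HH(w)$.
\item If $X_w$ is smooth at all these $y$ and singular at $x$, then $x$ is
broken and lies in $\HH(w)$.
\end{enumerate}
\end{thm}

Here is the plan of the proof. Each $T$-stable curve in $X_w$ going up from $x$
is pictured by a rectangle together with its negative. If all these pictures
contain a box where $r_x-r_w=1$, then $x$ arises from $w$ by removing one signed
hook. To produce such boxes, we record which pairs of curves are joined.
Rational smoothness above $x$ forces an exchange property on this relation. We
use it to compare the curves which move the last index with all the others, and
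find that two boxes always suffice.

\section{The intersection of a Schubert variety with an opposite cell}

Fix $x<w$ in $W$. Set $P_a=(a,x(a))$ for $a\in I$ and $P_0=(0,0)$. Write
$a\prec b$ if $P_a<P_b$, and then let $R(a,b)$ be the rectangle of boxes between
$P_a$ and $P_b$. Let $\NE,\NW,\SE,\SW$ be the sets of $a\in I$ with $P_a$ in the
respective quadrant.

The {\em slack} $m=r_x-r_w$ satisfies $m(p)=m(-p)\ge0$. A set of boxes is
{\em shaded} if $m>0$ on it. If $p<q$ are corners of a rectangle whose other
corners are $p',q'$, then
\begin{equation}\label{corners}
m(p)+m(q)-m(p')-m(q')
=\#\{\text{points of $x$ in it}\}-\#\{\text{points of $w$ in it}\}.
\end{equation}

Write $\{a,b\}$ for the root $\ep_a+\ep_b$, and call $\{a,0\}$ the {\em loop}
at $a$. The {\em support} of a root is its set of nonzero coordinates. The
positive roots $\alpha$ with $x<xs_\alpha$ form the set
$\Phi_x=\{\{a,b\}\mid \bar b\prec a\}$. The {\em cost} of $\alpha\in\Phi_x$ is
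$r_x-r_{xs_\alpha}$. For the loop at $a$, it is the indicator function of
$R(\bar a,a)$. For any other root $\{a,b\}$, it is the sum of the indicator
functions of $R(\bar b,a)$ and $R(\bar a,b)$. These two rectangles overlap
exactly when $a,b\in\NE$, and we then call $\{a,b\}$ {\em central}. A box
{\em pierces} $\alpha$ if the cost of $\alpha$ is positive there.

The {\em edges} of the pair $(x,w)$ are the elements of
$$
E=\{\alpha\in\Phi_x\mid xs_\alpha\le w\},
$$
the roots whose cost is at most $m$. The {\em vertices} of the edge $\{a,b\}$
are $a$ and $b$.

Let $N=X_w\cap B^-xB/B$. This is irreducible of dimension $\ell(w)-\ell(x)$, and
near $x$ the variety $X_w$ is the product of $N$ with an affine space~\cite{KL}.
After twisting the action of $T$ by $x$, the opposite cell has coordinates
$y_\alpha$ of weight $\alpha\in\Phi_x$. The $T$-stable curves of $N$ are the
coordinate axes $C_\alpha$ for $\alpha\in E$~\cite{Ca}. Grading by the height of
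roots makes $N$ a weighted cone over a projective variety, whose $T$-fixed
points are the edges.

Let $Z\ne\{0\}$ be an irreducible closed $T$-stable subvariety of $N$. Its edges
are the $\alpha$ with $C_\alpha\subset Z$. We use three standard facts.
\begin{enumerate}
\item[(T1)] The projection of $Z$ to the coordinates indexed by its edges is
finite.
\item[(T2)] The edges of $Z$ generate the cone of weights of $\CC[Z]$. Two edges
bounding a two-dimensional face of this cone lie on a $T$-stable surface in $Z$.
\item[(T3)] Let $f$ be a general linear form. Each edge of $Z$ which does not
maximize $f/\mathrm{height}$ lies on a $T$-stable surface in $Z$ with an edge of
larger value.
\end{enumerate}
Surfaces here are irreducible. For (T1), the fibre over $0$ contains no
$T$-stable curve, so it is a point. For (T2), consider the closure of a general
orbit. For (T3), in an irreducible projective $\CC^\times$-variety with isolated
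fixed points, each fixed point but the highest attracts a set of positive
dimension from above, and this set contains a $T$-stable curve.

Let $L$ be a subspace spanned by roots, with reflection group $W_L$. The locus
$N^L\subset N$ where $y_\alpha=0$ for all $\alpha\notin L$ is the fixed locus of
a subtorus. It lies in the flag manifold of the centralizer of that subtorus,
which meets $X_w$ in a union of Schubert varieties. These are indexed by elements
of $xW_L$, ordered by increasing chains of reflections in $W_L$. This order is
the Bruhat order on their {\em patterns}~\cite{BiBr}. Thus each irreducible
component of $N^L$ is a variety of the same kind as $N$ for a smaller group. We
call it a {\em block} of $L$, and call the element $z\le w$ of $xW_L$ indexing it
its {\em top}. Taking $L$ to be the span of $E$ gives $w\in xW_L$. In particular,
$w(a)=x(a)$ unless $a$ or $\bar a$ is a vertex.

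\begin{lemma}\label{easy}
If $x$ is broken, then $X_w$ is singular at $x$. If $x$ is rationally broken,
then $X_w$ is not rationally smooth at $x$.
\end{lemma}

\begin{proof}
The description of fixed loci applies to $\ker\alpha\cap\ker\beta\subset T$ as
well as to its identity component. In the two cases, the hypothesis says that
$C_\alpha$ and $C_\beta$ lie in no common component of the respective fixed
locus. That locus is then reducible at $0$. But fixed loci of diagonalizable
groups inherit smoothness, fixed loci of tori inherit rational smoothness, and
rationally smooth varieties are locally irreducible~\cite{Br}.
\end{proof}

The next lemma converts boxes of slack one into hooks.

\begin{lemma}\label{hook}
\begin{enumerate}
\item If $m(p)=1$, then some $v\ge x$ with $r_v(p)=r_x(p)$ arises from $w$ by
removing a signed hook. No edge of $(x,v)$ is pierced by $p$, so $v=x$ if $p$
pierces every edge in $E$.
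\item Let $u\ne0$ be a vertex. Suppose that no vertex is $\succ u$, or that every
edge contains $u$. Then $p=P_u-(\frac12,\frac12)$ has slack one, and it pierces
every edge containing $u$.
\item Suppose $E=E_1\cup E_2$ and a box of slack one pierces all of $E_1$. If the
same is true of $E_2$, or if the edges in $E_2$ have a common nonzero vertex,
then $x\in\HH(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin in $\mathfrak S$. Suppose that $y<z$, that $r_y(p)=r_z(p)+1$, and that
$p$ lies in every rectangle which has two points of $y$ as southwest and
northeast corners and is shaded for $r_y-r_z$. We claim that $y$ arises from $z$
by removing a hook at $p$.

The permutations $y$ and $z$ agree away from the corners of these
rectangles~\cite[\S5]{BW}. No such rectangle has a point of $y$ inside it, as one
of the two smaller rectangles would miss $p$. So the $k$ lower corners form an
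antichain, as do the $l$ upper corners, and $y$ has the pattern
$k,\ldots,1,k+l,\ldots,k+1$ on them. Let $\pi$ be the pattern of $z$. The box just
northeast of the $i$th lower corner is shaded, so $\pi(i)\ge k+2-i$. Only one of
$\pi(1),\ldots,\pi(k)$ exceeds $k$, so equality holds for $2\le i\le k$. Arguing
likewise with the upper corners, we find
$$
\pi\ =\ k+l,\ \ k,\ldots,2,\ \ k+l-1,\ldots,k+1,\ \ 1 .
$$
No further point of $y$ lies inside the shaded region, since it would be a
corner of a shaded rectangle. This proves the claim.

(1) Take $v\in[x,w]$ maximal in $W$ with $r_v(p)=r_x(p)$. Then $p$ pierces every
edge of $(v,w)$, so we may assume that $v=x$.

Every shaded $R(\bar b,a)$ contains $p$ or $-p$. Indeed, it is a rectangle of an
edge unless $a,b$ are distinct elements of $\NE$. If they are comparable, it
contains the rectangle of the loop at the smaller one. If they are not, the loops
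at $a$ and $b$ are both edges, and $R(\bar b,a)$ contains the intersection of
their rectangles.

Now take $h\in[x,w]$ maximal in $\mathfrak S$ with $r_h(p)=r_x(p)$. The claim
applies to $(h,w)$ at $p$. If $h\ne x$, it also applies to $(x,h)$ at $-p$.

(2) We need only show $m(p)\le1$. Suppose no vertex is $\succ u$, and let
$b\succ u$. Then $\bar b$ is not a vertex either, as an edge containing it would
have a vertex $\succ b$. So $w(b)=x(b)$, and counting points northeast of $p$
gives $m(p)\le1$.

Suppose every edge contains $u$. If $u\in\NE$, a vertex $b\succ u$ would give the
edge $\{b,\bar u\}$, so we are in the previous case. If $u\notin\NE$, the set $S$
of other vertices contains neither $0$ nor two opposite elements. Then $x^{-1}w$
preserves $\{u\}\cup-S$, so $m(q)=c(q)+c(-q)$, where $c$ is the slack computed on
this set alone. The function $c$ is supported southwest of $P_u$. Hence
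$c(p)\le1$ and $c(-p)=0$.

(3) Apply (1) to get $v$ such that the edges of $(x,v)$ lie in $E_2$. If
$v\ne x$, apply (1), with (2) if needed, to $(x,v)$.
\end{proof}

{\em From now on we assume the hypothesis of Theorem~\ref{local}}, which says
that $N\setminus\{0\}$ is rationally smooth. Then each $N^L\setminus\{0\}$ is
rationally smooth, so distinct blocks of $L$ meet only at $0$.

Two distinct edges are {\em linked}, written $\alpha\sim\beta$, if they lie in
the same block of the plane they span. Otherwise they are {\em unlinked}, written
$\alpha\not\sim\beta$. Thus $x$ is rationally broken exactly when two edges are
unlinked. Edges on a $T$-stable surface are linked. Connectedness of a set of
edges will always refer to this relation.

A {\em face} is the subset of $E$ where a linear form which is nonnegative on $E$
vanishes. A face is the set of edges of a block, since the corresponding fixed
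locus is the image of $N$ under a limit map. We say that $\alpha|\gamma$
{\em crosses} $\beta|\delta$ if the two pairs span different planes and some
vector is a strictly positive combination of each pair.

\begin{lemma}\label{graph}
Let $E'$ be the set of edges of a block $N'$ of dimension $d$.
\begin{enumerate}
\item Each edge in $E'$ is linked to exactly $d-1$ edges in $E'$.
\item For any linear form $f$, the set $\{\alpha\in E'\mid f(\alpha)>0\}$ is
connected. In particular, $E'$ is connected.
\item Suppose $\alpha\sim\beta\sim\gamma$ and $\alpha\not\sim\gamma$ in $E'$. Then
$\alpha,\beta,\gamma$ are independent, and there is $\delta\in E'$ with
$\delta\sim\alpha$ and $\delta\not\sim\beta$ such that $\alpha|\gamma$ crosses
$\beta|\delta$.
\item Suppose $E'$ contains two unlinked edges. If $\alpha\sim\beta$ in $E'$, then
some $\gamma\in E'$ has $\gamma\sim\beta$ and $\gamma\not\sim\alpha$.
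\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a rationally smooth point fixed by a torus $H$, the codimension of the
fixed locus is the sum of its codimensions in the fixed loci of the subtori of
codimension one in $H$~\cite[\S1.1]{Br}. Apply this to the identity component of
$\ker\beta$ at a nonzero point of $C_\beta$. It expresses $d-1$ as the sum of
$\dim N''-1$ over the blocks $N''\subset N'$ of planes which contain $C_\beta$.
By inspection of dihedral groups, such a block has $\dim N''$ edges.

(2) Apply (T3) to a small perturbation of $f$.

(3) If the three roots were coplanar, they would lie in one block of their plane.
Consider the locus in $N'$ where $y_\xi=0$ for the $d-3$ edges
$\xi\ne\alpha,\gamma$ of $E'$ linked to $\beta$. Let $Z$ be a component containing
$C_\beta$. Then $\dim Z\ge3$, and no edge of $Z$ other than $\alpha,\gamma$ is
linked to $\beta$. By (T3), the cone of $Z$ lies in
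$\mathbb R_{\ge0}\alpha+\mathbb R_{\ge0}\gamma+\mathbb R\beta$. It is not planar,
for then $Z$ would have at least three edges by (T1), all pairwise linked. So it
is the cone over a polygon with $\beta$ as a corner, and by (T2) the neighbouring
corners are $\alpha$ and $\gamma$. As $\alpha\not\sim\gamma$, the polygon is not a
triangle. Take for $\delta$ the other neighbour of $\alpha$.

(4) Otherwise, by (1), $\alpha$ and $\beta$ are linked to the same $d-2$ other
edges. Let $Z\subset N'$ be the zero locus of the corresponding coordinates.
Suitable powers of the coordinates give a finite map from the projectivization of
$N'$ to a projective space. Under such a map from an irreducible variety, the
preimage of a linear space of codimension less than the dimension is
connected~\cite[Theorem~2.1]{FL}. So $Z\setminus\{0\}$ is connected, and by (T3)
its set of edges is connected. That set is therefore $\{\alpha,\beta\}$. Hence
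$\#E'=d$, and by (1) all edges in $E'$ are linked, a contradiction.
\end{proof}

\begin{lemma}\label{cross}
Up to order, the crossings are the following. Different letters have different
absolute values, and are nonzero except that one letter in {\rm(X1)} may be $0$.
\begin{enumerate}
\item[(X1)] $\{a,b\}|\{c,e\}$ with $\{a,c\}|\{b,e\}$.
\item[(X2)] $\{a,0\}|\{b,c\}$ with $\{a,b\}|\{a,c\}$ or $\{a,b\}|\{\bar b,c\}$.
\item[(X3)] $\{a,c\}|\{\bar c,b\}$ with $\{a,e\}|\{\bar e,b\}$,
$\{a,0\}|\{b,0\}$, or $\{a,\bar b\}|\{b,0\}$.
\item[(X4)] $\{a,\bar c\}|\{a,c\}$ or $\{a,\bar c\}|\{c,0\}$, with
$\{a,\bar e\}|\{a,e\}$ or $\{a,\bar e\}|\{e,0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A plane spanned by roots has type $A_1\times A_1$ or $A_2$, or is a coordinate
plane. Let $\Lambda$ be the common positive combination. It lies in at most one
coordinate plane if it has two nonzero coordinates, and in at most one plane of
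type $A_2$ if it has three. So, up to scaling, there are four possibilities. Two
planes of type $A_1\times A_1$ give $\Lambda=\ep_a+\ep_b+\ep_c+\ep_e$. One of
type $A_1\times A_1$ and one of type $A_2$ give $2\ep_a+\ep_b+\ep_c$. One of type
$A_2$ with another such, or with a coordinate plane, gives $\ep_a+\ep_b$. Two
coordinate planes give $\ep_a$. Listing the pairs of roots which have these
vectors as positive combinations yields (X1)--(X4).
\end{proof}

\begin{lemma}\label{inside}
Suppose $E$ contains two unlinked edges, and let $a,b,c\in I$.
\begin{enumerate}
\item If $0\prec c\prec a$, then neither $\{a,0\}$ nor $\{a,c\}$ is an edge.
\item If $\{a,b\}\in E$ and $\bar b\prec c\prec a$, then $\{a,\bar c\}$ and
$\{c,b\}$ are edges, and $c\in\NE\cup\SW$.
\item If $\{a,b\}\in E$ is central, then $\{a,0\}$ and $\{b,0\}$ are edges.
\item If $\{a,0\}\in E$ and $\pm c\prec a$, then $\{a,c\}$ and $\{a,\bar c\}$ are
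edges.
\end{enumerate}
In {\rm(2)--(4)} the three edges are pairwise linked.
\end{lemma}

\begin{proof}
By Lemma~\ref{graph}(3,4), any two linked edges occur in different pairs of a
crossing. If (1) failed, comparison of costs would show that $\{c,0\}$ and
$\{a,\bar c\}$ give patterns below that of the given edge, so they would be linked
edges. No crossing in Lemma~\ref{cross} allows this.

By (1), we have $c\ne b,\bar a$ in (2), the vertices $a,b$ are incomparable in (3),
and $c\in\NW\cup\SE$ in (4). In each case the two new roots give patterns below
that of the given edge, so all three are edges of one block. Finally,
$\{a,\bar c\}$ and $\{c,b\}$ occur in different pairs only in the last case of
(X3), which has a loop at $c$ or $\bar c$.
\end{proof}

Unlinked edges supply boxes of slack one.

\begin{lemma}\label{box}
\begin{enumerate}
\item Let $\alpha,\gamma$ be unlinked edges with disjoint supports, neither of them
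central. Then a box of slack one pierces both. If moreover $\alpha=\{a,b\}$ and
$\gamma=\{c,e\}$ are not loops, and $\{c,b\}$ is an edge linked to both, then there
is such a box in $R(\bar b,a)\cap R(\bar e,c)$.
\item Let $c,e\in\NE$ be incomparable, with $c,e\prec u$. Suppose the edges in the
span of $\ep_c,\ep_e,\ep_u$ are $\{c,0\}$, $\{e,0\}$, $\{u,\bar c\}$ and
$\{u,\bar e\}$, and that each is linked to exactly two of the others. Then a box of
slack one pierces both loops.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $xs_\alpha s_\gamma\not\le w$, the sum of the two costs exceeds $m$ at
some box. Each cost is at most $\min(1,m)$, so both costs and $m$ equal $1$ there.

In the second situation the three edges lie in one block for the symmetric group
of $\{a,c,\bar b,\bar e\}$. Its top $z$ satisfies $r_x(q)-r_z(q)=g(q)+g(-q)$, where
$g\ge0$ is positive on $R(\bar b,a)\cup R(\bar e,c)$. So $m\ge2$ on
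$R(\bar b,a)\cap-R(\bar e,c)$, and our box or its negative lies where claimed.

(2) Let $s_0,s_1,s_2$ be the simple reflections in rank three, with $s_0$ the sign
change. The pattern of $x$ is $s_1$, and the four edges give $s_0s_1$, $s_1s_0$,
$s_1s_2$ and $s_2s_1$. Their block has dimension $3$, so its top has a pattern of
length $4$. A word of length $4$ cannot have all of $s_0s_1s_0$, $s_1s_2$ and
$s_2s_1$ as subwords. So changing the signs of $x(c)$ and $x(e)$, which gives the
pattern $s_0s_1s_0$, produces an element not below $w$. Conclude as in (1).
\end{proof}

\section{The edges at the last vertex}

In this section $E'$ is a face containing two unlinked edges. The slack still
refers to $w$. Let $u$ be the largest integer which is a vertex of $E'$. Then
$u>0$, and $\bar u$ is not a vertex of $E'$. So the edges of $E'$ not containing
$u$ form a face $F$. {\em We assume $F\ne\emptyset$.} Put
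$$
S=\{t\mid\{u,t\}\in E'\}\qquad\text{and}\qquad
\sigma(\alpha)=\{t\in S\mid\{u,t\}\sim\alpha\}\quad\text{for }\alpha\in F .
$$
For $t,s\in S$ write $t\sim s$ if $\{u,t\}\sim\{u,s\}$.

By Lemma~\ref{graph}(1,2), both $S$ and $F$ are connected, and all the sets
$\sigma(\alpha)$ have the same size $\rho\ge1$, the difference of the dimensions of
the blocks of $E'$ and $F$. Two edges in $F$ cannot cross a pair which involves
$u$, so Lemma~\ref{graph}(3) gives, for distinct $\alpha,\gamma\in F$,
\begin{equation}\label{meet}
\sigma(\alpha)\cap\sigma(\gamma)\ne\emptyset
\quad\Longrightarrow\quad\alpha\sim\gamma .
\end{equation}
It follows that $\rho<\#S$. Otherwise an edge in $F$ would be linked to all others
in $E'$, and by Lemma~\ref{graph}(1) so would every edge in $E'$.

\begin{lemma}\label{star}
Two elements of $S$ are linked unless they are opposite. If $c,\bar c\in S$ are
unlinked, then $0\notin S$, and for each other $t\in S$ one of $\{u,\bar t\}$,
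$\{\bar t,0\}$ is an edge of $E'$ linked to both $\{u,c\}$ and $\{u,\bar c\}$ but
not to $\{u,t\}$.
\end{lemma}

\begin{proof}
Let $t,s\in S$ be unlinked with a common neighbour in $S$, and suppose
$s\ne\bar t$. The crossing given by Lemma~\ref{graph}(3) is (X2), so $t,s\ne0$ and
$\{u,0\}$, $\{t,s\}$ are edges. By Lemma~\ref{inside}(1,2), neither $t$ nor $s$ is
$\prec u$, and $t,s$ are incomparable. Thus $x(t),x(s)>x(u)$.

Let $z$ be obtained from $x$ by arranging its values at $\bar u,t,s$ in decreasing
order. Then $r_x-r_z$ is the sum of the indicator functions of
$U=R(\bar u,t)\cup R(\bar u,s)$ and of $-U$. If $q$ and $-q$ both lie in $U$, then
$|q_2|<x(u)$, so both lie in the wider of the two rectangles, and $m(q)\ge2$. Hence
$z\le w$, which gives $t\sim s$, a contradiction.

So elements at distance two in $S$ are opposite. If $0\in S$, then all elements are
linked by Lemma~\ref{inside}(4). If $c\sim t\sim\bar c$ and $c\not\sim\bar c$, the
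crossing is (X4), so $\delta$ is $\{u,\bar t\}$ or $\{\bar t,0\}$. By
Lemma~\ref{inside}(1) these are not both edges, so $\delta$ is linked to both
$\{u,c\}$ and $\{u,\bar c\}$. A shortest path of length three would have the form
$c,t,\bar c,\bar t$, which is now impossible. The lemma follows.
\end{proof}

The following exchange property is our main tool.

\begin{lemma}\label{exchange}
Let $\alpha\in F$, $t\in\sigma(\alpha)$ and $s\in S\setminus\sigma(\alpha)$, with
$t\sim s$. Then $\alpha$ is not in the plane of $\{u,t\}$ and $\{u,s\}$. There is
$\delta\in E'$ with $\delta\not\sim\{u,t\}$ such that $(\alpha,\delta)$ is one of
\begin{enumerate}
\item[(a)] $(\{t,a\},\{s,a\})$, where $|a|\ne|t|,|s|$;
\item[(b)] $(\{\bar s,a\},\{\bar t,a\})$, where $\{a,a\}$ is to be read as
$\{a,0\}$, or $(\{\bar s,0\},\{u,\bar t\})$;
\item[(c)] $(\{t,0\},\{t,s\})$ or $(\{t,s\},\{s,0\})$;
\item[(d)] $(\{t,a\},\{\bar t,a\})$ with $s=0$, or $(\{\bar s,a\},\{s,a\})$ with
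$t=0$;
\item[(e)] $(\{t,a\},\{a,0\})$ or $(\{a,0\},\{s,a\})$, with $s=\bar t$.
\end{enumerate}
We may require $\delta\sim\{u,s\}$, and we do so unless we say otherwise. We may
instead require $\delta\sim\alpha$. If $\#S\ge3$, then
\begin{equation}\label{rule}
t\in\alpha\quad\text{or}\quad\bar s\in\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{graph}(3) to $\alpha\sim\{u,t\}\sim\{u,s\}$, in either direction,
and recall that $\bar u$ is not a vertex. Then (X1) gives (a), while (X3) and (X4)
give (b). The first case of (X2) gives (c), or else $s=0$ and $\delta=\{u,a\}$,
which Lemma~\ref{star} excludes. The second case of (X2) gives (d) and (e).

Only the last pair in (e) can violate~\eqref{rule}. Suppose it occurs, so that
$\alpha=\{a,0\}$ and $\delta=\{\bar t,a\}$, with $\bar t\in\sigma(\delta)$ and
$t\notin\sigma(\delta)$. By Lemma~\ref{inside}(1) there is no loop at $\pm t$. Let
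$b\in S\setminus\{\pm t\}$. If $b\in\sigma(\alpha)$, the list applied to
$\alpha,b,\bar t$ forces $b\in\{0,a\}$ and returns the same $\delta$, so
$b\notin\sigma(\delta)$. If $b\notin\sigma(\alpha)$, the list applied to
$\alpha,t,b$ forces $b\in\{0,\bar a\}$ and again returns $\delta$, so
$b\in\sigma(\delta)$.

Thus $\sigma(\alpha)$ and $\sigma(\delta)$ are complementary, and $\#S=2\rho$. If
$\#S>2$, then Lemma~\ref{inside}(1) leaves only $S=\{t,\bar t,0,a\}$. But then
$\sigma(\alpha)\supset\{t,0,a\}$ by Lemma~\ref{inside}(3), a contradiction.
\end{proof}

We now treat the two situations in which $\sigma(\alpha)\subset\alpha$ for all
$\alpha\in F$. The models for them are the skew-symmetric matrices of rank two and
the matrices of rank one.

\begin{lemma}\label{ranktwo}
Suppose $\sigma(\alpha)=\alpha$ for all $\alpha\in F$. Then $E'$ consists of all
pairs in the set $S\cup\{u\}$, which has at least four elements. If $E'=E$, then
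$x\in\HH(w)$.
\end{lemma}

\begin{proof}
We have $\#S>\rho=2$. Let $\alpha=\{t,b\}\in F$ and $s\in S\setminus\alpha$. The
first assertion of Lemma~\ref{exchange} gives $s\ne\bar b$, and likewise
$s\ne\bar t$. The edge $\delta=\sigma(\delta)$ contains $s$ but not $t$, so it is
$\{s,b\}$. Repeating this produces all pairs in $S$.

Let $E'=E$. At most one vertex $a$ has $a<0$, and at most one has $x(a)<0$. If $0$
were not a vertex, there would be a central edge, and hence a loop. So $0$ is a
vertex, and by Lemma~\ref{inside}(1) the others form an antichain
$a_1<\cdots<a_k=u$ in $\NE$, with $k\ge3$. Let $R_i=R(\bar a_i,a_i)$.

The edges $\{a_1,0\}$ and $\{a_2,u\}$ are unlinked, so the sum of their costs
exceeds $m$ at some $p\in R_1\cap R(\bar a_2,u)$. This set lies in $R_1\cap R_2$,
where the edge $\{a_1,a_2\}$ has cost $2$. So the sum is $3$ and $m(p)=2$. Then
$p\in R_1\cap R_k$, and therefore $p$ pierces every edge. Apply
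Lemma~\ref{hook}(1) at $p$, first to the pair $(xs_{\ep_u},w)$ to obtain $v$, and
then to $(x,v)$.
\end{proof}

\begin{lemma}\label{rankone}
Suppose $\rho=1$ and $\sigma(\alpha)\subset\alpha$ for all $\alpha\in F$. Then there
is a box $p$ piercing all of $E'$ such that $r_x(p)-r_v(p)\le1$ whenever
$x\le v\le w$ and the edges of $(x,v)$ lie in $E'$. Unless $S$ consists of two
opposite elements, we may take $m(p)=1$.
\end{lemma}

\begin{proof}
Let $\alpha\in F$ with $\sigma(\alpha)=\{t\}$. Its {\em head} is its vertex other
than $t$ if that vertex is nonzero, and is $t$ otherwise. Let $A$ consist of $u$
and all heads. In Lemma~\ref{exchange} we now have $t\in\alpha$ and $s\in\delta$,
so only the shapes (a) and (c) occur.

If a head $a$ is not in $S$, then (a) and the connectedness of $S$ show that
$\{s,a\}\in F$ for all $s\in S$. If a head $a$ is in $S$, then $\{a,0\}\in F$ with
$\sigma(\{a,0\})=\{a\}$, either by definition or by (c) with $s=a$. In this case
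$0\notin S$ by the first assertion of Lemma~\ref{exchange}, and $\bar a\notin S$ by
Lemma~\ref{inside}(1). Exchanging this loop shows that $\{s,0\}$ or $\{a,s\}$ is an
edge for each other $s\in S$. In all cases, $\bar s\prec a$ for every $s\in S$ and
$a\in A$.

Since $\rho=1$, Lemma~\ref{inside}(2,3) shows that for $0\ne t\in S$ the rectangle
$R(\bar t,u)$ has no point of $x$ inside it, and that $\{u,t\}$ is not central.
Hence $x(a)\ge x(u)$ for all $a\in A$. No edge $\{t,a\}$ with a head $a\notin S$ is
central either, for the loop at $a$ would force $0\in S$ and make $\{u,t\}$
central. Let $b$ be the least integer in $A$. A box $p$ pierces all of $E'$
provided that
\begin{equation}\label{want}
p<(b,x(u)),\qquad p>P_{\bar s}\ \text{ for }0\ne s\in S,\qquad
p>-(b,x(u))\ \text{ if }0\in S .
\end{equation}

Suppose first that $S\setminus\{0\}$ is not a pair of opposite elements. If
$b\in S$, let $t=b$ and $\alpha=\{b,0\}$. Otherwise choose $0\ne t\in S$ so that
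$P_{\bar t}$ is neither the leftmost nor the lowest of the points $P_s$ with
$0\ne s\in S$, and let $\alpha=\{b,t\}$. For each $s\in S\setminus\{\pm t\}$,
Lemma~\ref{box}(1), applied to $\alpha$ and $\{u,s\}$, gives a box of slack one in
$R(\bar t,b)\cap R(\bar s,u)$. Here $R(\bar u,u)$ replaces $R(\bar s,u)$ when $s=0$.
If $0\in S$, the lemma also gives one in $R(\bar b,b)\cap R(\bar t,u)$.

All these boxes lie in $R(\bar t,u)$, and their coordinatewise maximum $p$
satisfies~\eqref{want}. The rectangle $R(\bar t,u)$ is shaded and has no point of
$x$ inside it. By~\eqref{corners}, its boxes of slack one are therefore closed under
coordinatewise maxima. So $m(p)=1$.

Now let $S\setminus\{0\}=\{c,\bar c\}$. By Lemma~\ref{inside}(1) we may take
$c\in\NW$. Then $A\subset\NE$, and every box in
$$
Q=(\bar c,b)\times(x(c),x(u))
$$
satisfies~\eqref{want}. Let $K$ be the reflection of $Q$ in the vertical axis, and
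put $U=R(\bar b,c)\cup R(c,u)\cup K$. Let $z$ be obtained by changing the pattern of
$x$ on $\bar b,c,u$ from $123$ to $312$. Then $r_x-r_z$ is the sum of the indicator
functions of $U$ and $-U$, and $U\cap-U=Q\cup-Q$. As
$\{b,c\}\not\sim\{u,\bar c\}$, we have $z\not\le w$. So either $Q$ contains a box of
slack one, or $m(q)=0$ for some $q\in K$.

In the latter case $0\notin S$, as $K\subset R(\bar u,u)$. Let $p\in Q$ be the
reflection of $q$. In the rectangle with corners $\pm p,\pm q$, all points of $x$
except possibly $P_{\pm c}$ are points of $v$. So~\eqref{corners} for the pair
$(x,v)$ gives $2(r_x(p)-r_v(p))\le2$.
\end{proof}

\section{Two hooks suffice}

We keep the notation of Section 3, with $E'=E$ unless we say otherwise. The next
lemma handles sets of edges which fall into two halves.

\begin{lemma}\label{halves}
Let $t,s\in I$ with $|t|\ne|s|$. Suppose $E=E^+\sqcup E^-$, where $E^+$ is a union of
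pairs of the shapes {\rm(a)} and {\rm(c)}, including $(\{t,u\},\{s,u\})$, and $E^-$
is a union of such pairs with $\bar t,\bar s$ in place of $t,s$. Suppose that linked
edges in the same half share a vertex. If $E^-$ has a common nonzero vertex, or is
pierced by a box of slack one, or contains two unlinked edges, then $x\in\HH(w)$.
\end{lemma}

\begin{proof}
We first show that $E^-$ is a face. By symmetry $E^+$ is then a face too. Suppose
$\bar t,\bar s\notin\NE$. Then $E^-$ has no loops, so it consists of the edges
$\{\bar t,c\},\{\bar s,c\}$ for $c$ in a set $C$ without opposite elements. No
$\{t,\bar c\}$ or $\{s,\bar c\}$ with $c\in C$ lies in $\Phi_x$. Use the form equal
to $1$ on $\ep_t$, $\ep_s$ and these $\ep_c$, and to $0$ on the other coordinates.

Suppose instead that $\bar t\in\NE$, say. By Lemma~\ref{inside}(1), $E^+$ consists of
edges $\{t,a\},\{s,a\}$ with $a\succ\bar t$, and for these $a$ neither $a$ nor
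$\bar a$ is a vertex of $E^-$. Use the form equal to $1$ on these $\ep_a$, and to $0$
on the other coordinates.

A box of slack one pierces $E^+$. This follows from Lemma~\ref{hook}(2) if $E^+$ has
only two edges, and otherwise from Lemma~\ref{rankone} with $E'=E^+$.
Lemma~\ref{hook}(3) now settles the first two alternatives for $E^-$.

If neither holds, Section 3 applies to $E'=E^-$, and there
$\sigma(\alpha)\subset\alpha$ for all $\alpha$. As every edge in $E^-$ contains
$\bar t$ or $\bar s$, Lemma~\ref{ranktwo} excludes $\rho=2$. Apply
Lemma~\ref{hook}(1) at the box piercing $E^+$, and then at the box which
Lemma~\ref{rankone} provides for $E^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(1)]
Suppose all edges are linked. Then $\#E=\ell(w)-\ell(x)$ by Lemma~\ref{graph}(1). The
criterion of Carrell and Peterson~\cite{Ca} says that $X_w$ is rationally smooth at
$x$ exactly when $(y,w)$ has $\ell(w)-\ell(y)$ edges for all $y\in[x,w]$. So $X_w$
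would be rationally smooth at $x$.

Thus two edges are unlinked, and $x$ is rationally broken. If $F=\emptyset$, then
$x\in\HH(w)$ by Lemma~\ref{hook}. Otherwise we distinguish five cases.

In the first two, $\#S=2$ and $\rho=1$. For $t\in S$, the {\em class} of $t$ consists
of $\{u,t\}$ and the edges in $F$ linked to it. By~\eqref{meet}, edges in the same
class are linked. The edge $\{u,t\}$ is linked to just one edge of the other class. By
Lemma~\ref{graph}(1) the same holds for every edge, and we call that edge its
{\em partner}. Partners in $F$ form one of the pairs of Lemma~\ref{exchange}, taken with
$\delta\sim\alpha$.

\smallskip
{\em Case 1: $S=\{t,s\}$ with $t,s\ne0$ and $s\ne\bar t$.}
Let $E^+$ consist of the two edges at $u$ and the partners of shapes (a) and (c). Let
$E^-$ consist of the partners of shape (b). Linked edges in the same half are partners
or lie in one class, so they share a vertex. Lemma~\ref{halves} applies unless $E^-$ is
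a single pair of partners with no common nonzero vertex. That pair is
$\{\bar t,0\},\{\bar s,0\}$. It is pierced by a box of slack one by Lemma~\ref{box}(2),
so Lemma~\ref{halves} applies after all.

\smallskip
{\em Case 2: $\#S=2$ and $S\subset\{t,0,\bar t\}$.}
By Lemma~\ref{inside}(1,3) and $\rho=1$, we may take $t\in\NW$. Each pair of partners
consists of two of the roots $\{a,t\},\{a,0\},\{a,\bar t\}$ for some $a$, which then
lies in $\NE$. The third root is not an edge. These elements $a$ form an antichain by
Lemma~\ref{inside}(1,2). By Lemma~\ref{exchange}, all edges $\{a,t\}$ lie in one class.

Let $A=\{a\mid\{a,t\}\in E\}$, and let $A_0$ be the set of $a\in A$ with a loop. We claim
that if $A_0\ne\emptyset$, then a box of slack one pierces all edges containing $t$ and
all loops at elements of $A_0$. If $\#A=1$, use Lemma~\ref{hook}(2). Otherwise let $P_b$
be the lowest and $P_c$ the leftmost of the points $P_a$ with $a\in A$. By
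Lemma~\ref{inside}(4), an element $a\in A$ lies in $A_0$ exactly when $x(a)<x(t)$. So
$b\in A_0$, and $\{b,0\}\not\sim\{c,t\}$. Lemma~\ref{box}(1) gives a box $p$ of slack one
in $R(\bar b,b)\cap R(\bar t,c)$. It satisfies $p>P_{\bar t}$, $0<p_1<c$ and
$|p_2|<x(b)$, which proves the claim.

Interchanging the two coordinates proves the same claim for $\bar t$. If there is a loop,
these claims and Lemma~\ref{hook}(3) give $x\in\HH(w)$. If there is none, then
$S=\{t,\bar t\}$ and $\sigma(\alpha)\subset\alpha$ for all $\alpha\in F$, so
Lemmas~\ref{rankone} and~\ref{hook}(1) apply.

\smallskip
{\em Case 3: $\#S\ge3$ and $\rho=\#S-1$.}
By~\eqref{meet} all edges in $F$ are linked. So each edge in $F$, and hence each edge in
$E$, is unlinked to exactly one edge. Let $\alpha\in F$ be unlinked to $\{u,s\}$. Then $s$
is linked to the rest of $S$, and~\eqref{rule} gives $\bar s\in\alpha$ or
$\sigma(\alpha)=\alpha$. Moreover, every other edge in $F$ occurs as $\delta$ in
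Lemma~\ref{exchange}, for a suitable $t$.

If $\sigma(\alpha)=\alpha$ for all $\alpha$, use Lemma~\ref{ranktwo}. If some
$\alpha=\{\bar s,a\}$ is not a loop, the list shows that all edges in $F$ contain $a$.
Then, and also when $\#F=1$, Lemma~\ref{hook}(2,3) applies.

Otherwise some loop $\alpha$ contains $\bar s$, so only shape (b) occurs for it. Each
other edge $\delta\in F$ then contains $\bar t$, where $\{u,t\}\not\sim\delta$, and so it
is a loop. Thus $F$ consists of loops $\{c,0\}$ with $\{c,0\}\not\sim\{u,\bar c\}$. These
$c$ form an antichain. Lemma~\ref{box}(2), applied to its two ends, gives a box of slack
one piercing $F$. Again Lemma~\ref{hook}(2,3) applies.

\smallskip
{\em Case 4: $\rho\le\#S-2$ and all elements of $S$ are linked.}
Call $\alpha\in F$ {\em stray} if $\sigma(\alpha)\not\subset\alpha$. By
Lemmas~\ref{ranktwo}, \ref{rankone} and~\ref{hook}(1), it suffices to show that no edge is
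stray. Suppose $t\in\sigma(\alpha)\setminus\alpha$. By~\eqref{rule}, we have
$S\setminus\sigma(\alpha)=\{s,s'\}$ and $\alpha=\{\bar s,\bar s'\}$.

We claim $0\notin S$. If $s'=0$, the loops at $u$ and $\bar s$ contradict
Lemma~\ref{inside}(1), and similarly if $s=0$. If $0\in S$ and $s,s'\ne0$, then
$s\prec\bar s'\prec u$, so $\bar s\in S$ by Lemma~\ref{inside}(4). Then
$\bar s\in\sigma(\alpha)$, and $\alpha$ lies in the plane of $\{u,\bar s\}$ and $\{u,s'\}$,
contrary to Lemma~\ref{exchange}.

Now (b) shows that $\{\bar t,\bar s\}$ and $\{\bar t,\bar s'\}$ are stray edges as well.
Write $\{i,j,k\}=\{\bar t,\bar s,\bar s'\}$. These three elements are $\prec u$. There is
no loop at any of them. Indeed, a loop at $k$ is not stray, since $0\notin S$, so it would
force $k\in S$, contrary to Lemma~\ref{inside}(1). Hence none of the three edges is
central, and we may take $i\in\NW$, $k\in\NE$ and $j\in\SE$. By Lemma~\ref{inside}(2),
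neither $i$ nor $j$ is $\prec k$.

The pattern of $x$ on $\bar k,i,j,u$ is $1324$. The edges
$\{k,i\},\{u,\bar j\},\{u,\bar i\},\{k,j\}$ are connected, so they lie in one block. The
pattern of its top is above all four covers of $1324$, so it is above $3412$ or $4231$. The
latter is above $4123$, and would link $\{k,i\}$ to $\{u,\bar i\}$. So the pattern is above
$3412$. Therefore $R(\bar k,u)$ is shaded, except possibly northwest of $P_i$ and southeast
of $P_j$. This region contains $R(\bar k,k)$, so there is a loop at $k$, a contradiction.

\smallskip
{\em Case 5: $\rho\le\#S-2$ and $S$ has unlinked elements $c,\bar c$.}
If Lemma~\ref{star} produced a loop $\{\bar t,0\}$, then~\eqref{rule} would give
$\sigma(\{\bar t,0\})=S\setminus\{t\}$, which is too large. So $S=-S$ and $\#S\ge4$. By
Lemma~\ref{inside}(1), $S\subset\NW\cup\SE$. By~\eqref{rule}, each $\alpha\in F$ has the
form $\{t,a\}$ with $t\in S$. Thus there are no loops, and $a\notin S$ by
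Lemma~\ref{inside}(2).

If always $\sigma(\alpha)=\{t\}$, use Lemmas~\ref{rankone} and~\ref{hook}(1). Otherwise
some $\sigma(\alpha)$ contains an element $b\ne t$, and~\eqref{rule} forces
$S\setminus\sigma(\alpha)=\{\bar t,\bar b\}$. Then $b$ is unique, so $\rho=2$ and $\#S=4$.
This description now holds for every $\alpha\in F$. Exchanging $t$ for $\bar b$ gives
\begin{equation}\label{turn}
\sigma(\{t,a\})=\{t,b\}\quad\Longrightarrow\quad
\{\bar b,a\}\in F\ \text{ and }\ \sigma(\{\bar b,a\})=\{\bar t,\bar b\}.
\end{equation}

Suppose linked edges $\alpha,\gamma\in F$ had $\sigma(\alpha)=\{t,b\}$ and
$\sigma(\gamma)=\{t,\bar b\}$. By Lemma~\ref{graph}(3), $\gamma|\{u,b\}$ would cross
$\alpha|\{u,\bar b\}$. This must be (X3), so $\alpha=\{b,a\}$ and $\gamma=\{\bar b,a\}$. But
then~\eqref{turn} gives two different values for $\sigma(\{\bar t,a\})$.

As $F$ is connected, we may therefore write $S=\{\pm t,\pm s\}$ so that $\sigma$ takes only
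the values $\{t,\bar s\}$ and $\{\bar t,s\}$. Let $E^+$ be the set of edges containing $t$ or
$s$, and let $E^-$ be the rest. By~\eqref{turn}, both are unions of pairs as in
Lemma~\ref{halves}.

Suppose $\{t,a\}\sim\{s,a'\}$ with $a\ne a'$. Then $a,a'\ne u$, and $\{u,t\}|\{s,a'\}$
crosses a pair containing $\{t,a\}$, which (X1) forbids. The same argument applies in $E^-$.
So linked edges in the same half share a vertex. Finally, either all edges in $E^-$ contain
$u$, or two of them are unlinked. Lemma~\ref{halves} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(2)]
If two edges are unlinked, then $x$ is rationally broken, hence broken, and $x\in\HH(w)$ by
Lemma~\ref{easy} and (1). So suppose all edges are linked. Then $\#E=\dim N$, and the
projection $\pi\colon N\to\CC^E$ is finite and surjective.

Among Schubert varieties of types $A_1\times A_1$, $A_2$ and $B_2$, only $X_{\bar2\bar1}$ is
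singular. It is the pullback of a tangent hyperplane section of the three-dimensional quadric.
As $N\setminus\{0\}$ is smooth, a block of a plane is thus of one of two kinds. It may be
smooth, and then it projects isomorphically onto the coordinates of its edges. Or it may be a
quadric cone
$$
y_\alpha y_{\alpha'}=y_{\ep_u}^2,\qquad\text{with edges }\alpha=\{u,c\}\text{ and }
\alpha'=\{u,\bar c\}.
$$
In the second case $xs_\alpha s_{\alpha'}\not\le w$, so $x$ is broken.

Suppose some edge $\alpha$ lies on no such cone, and take $0\ne q\in C_\alpha$. The space
$T_qN/T_qC_\alpha$ is the direct sum of the corresponding spaces for the blocks of planes
through $C_\alpha$. So $d\pi$ is an isomorphism at $q$. Also $\pi^{-1}(\pi(C_\alpha))=C_\alpha$,
as this $T$-stable set has only one edge. So $\pi$ has a fibre which is one reduced point, and
it is birational. Being finite onto an affine space, it is an isomorphism, although $N$ is
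singular. Therefore every edge lies on a quadric cone, necessarily unique, and $x$ is broken.

Consider two such cones, with edges $\alpha+\alpha'=2\ep_u$ and $\beta+\beta'=2\ep_v$. Let $L$
be the plane of $\alpha$ and $\beta$. Modulo $L$, the weights of the tangent spaces of $N$ are
constant along the punctured block of $L$ containing $C_\alpha$ and $C_\beta$. Along $C_\alpha$
they are the edges, with $\alpha'\equiv2\ep_u$ replaced by $\ep_u$. Along $C_\beta$ they are the
edges, with $\beta'\equiv2\ep_v$ replaced by $\ep_v$. Comparing sums gives $\ep_u-\ep_v\in L$.

Using $\alpha'$ in place of $\alpha$, we see that $\ep_u-\ep_v$ is a multiple of $\beta$.
Likewise it is a multiple of $\beta'$, so $u=v$. Thus every edge contains $u$, and
$x\in\HH(w)$ by Lemma~\ref{hook}(1,2).
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Up to a constant, $r_x(p)$ is the dimension, on the cell of $x$, of the intersection of a
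subspace of the variable flag with a subspace of the fixed flag. The proof shows that each
component in Theorem~\ref{main} is reached from $X_w$ by passing at most twice to an irreducible
component of a locus where one such dimension jumps.

\item One signed hook does not suffice. For $w=3412$ the singular locus is $X_{1324}$. The shaded
set consists of two separate regions, and neither reaches the northwest corner of its bounding
rectangle, whereas the region of a hook always does.

\item We have not tried to lower the exponent in the bound $O(n^{12})$, and we do not determine the
largest possible number of components.
\end{enumerate}

\end{document}
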